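\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of positivity preserving]
{A short proof of positivity preserving along Wan's flow over projective bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wan's theorem that, under the null eigenvector
assumption, his flow over $P(E^*)$ keeps the curvature of
$\mathcal O_{P(E^*)}(1)$ semipositive. In suitable coordinates the evolution
equation is an instance of the Leibniz rule, and the theorem follows from the
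second derivative test. We show by an example that it is not enough to impose
the assumption on the null vectors of the solution alone. We also recover the
applications to curves and to the K\"ahler-Ricci flow.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The Frankel conjecture was settled by Mori \cite{Mori} and by Siu and Yau
\cite{SY}. Its extension to nonnegative holomorphic bisectional curvature rests
on the fact that the K\"ahler-Ricci flow preserves this condition, which is due
to Bando \cite{Bando} in dimension three and to Mok \cite{Mok} in general.
Motivated by these results and by Griffiths' problem on ample bundles
\cite{Gri}, Wan \cite{Wan} introduced a flow of Finsler metrics that includes the
K\"ahler-Ricci and Hermitian-Yang-Mills flows, and gave a criterion for it to
preserve semipositivity. The purpose of this paper is to prove that criterion in
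an elementary way.

Let $E$ be a holomorphic vector bundle of rank $r$ over a compact K\"ahler
manifold $M$ of dimension $n$, and let $p:P(E^*)\to M$ be the bundle of lines in
$E^*$. A strongly pseudoconvex Finsler metric $G$ on $E^*$ induces a metric on
$\mathcal O_{P(E^*)}(1)$, whose curvature splits into a horizontal and a vertical
part,
\[
\theta_G:=\I\p\bar\p\log G=-\Psi+\omega_{FS}(G).
\]
Here $\Psi$ is the Kobayashi curvature \cite{Ko}. Let
$\omega=\omega(G)=\I g_{\alpha\bar\beta}dz^\alpha\wedge d\bar z^\beta$ be a
K\"ahler metric on $M$ that depends smoothly on $G$, with curvature $R^g$. We
omit $p^*$ from the notation and put $\Omega=\omega+\omega_{FS}(G)$. Wan's flow is
\begin{equation}\label{flow}
\frac{\p}{\p t}\log G=\Delta_\Omega\log G:=\operatorname{tr}_\Omega\theta_G,
\qquad \omega_{FS}(G)>0,\qquad G(0)=G_0 .
\end{equation}
All solutions are assumed smooth. For a real $(1,1)$-form $\eta$ and a
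$(1,0)$-vector $u$ we write $\eta[u]=-\I\,\eta(u,\bar u)$. Following \cite{Wan},
define a horizontal form $T=T_G$ by
\begin{equation}\label{T}
T[u]=(-\Psi)_{\alpha\bar\delta}\,g^{\alpha\bar\beta}g^{\gamma\bar\delta}
R^g_{\gamma\bar\beta\sigma\bar\tau}u^\sigma\bar u^\tau
-\left|i_u\p^V\Psi\right|^2_\Omega ,
\end{equation}
where $\p^V$ is the derivative along the fibers.

The hypothesis in \cite{Wan} is that $T$ is nonnegative on the null vectors of
$\theta_G$. It is formulated there both in terms of $G$ and by reference to the
tensor maximum principle \cite{Ham,CK}, and the range of $G$ is left implicit.
We spell out both formulations and accept either.

\begin{defn}\label{def}
We say that $T$ satisfies the \emph{null eigenvector assumption} if one of the
following holds.
\begin{itemize}
\item[(a)] For every strongly pseudoconvex $G$, one has $T_G[u]\ge0$ whenever
$i_u\theta_G=0$ at a point where $\theta_G\ge0$.
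\item[(b)] (Hamilton's formulation.) Along the solution,
$T=\sigma(\theta_G,t)$, where the real $(1,1)$-form $\sigma(\eta,t)$ is locally
Lipschitz in its arguments, and $\sigma(\eta,t)[u]\ge0$ whenever $\eta\ge0$ and
$i_u\eta=0$.
\end{itemize}
In (b), $\eta$ ranges over the real $(1,1)$-forms that are positive along the
fibers, and $\sigma$ may also depend on the point and on finitely many
derivatives of $\eta$.
\end{defn}

\begin{thm}[=Theorem \ref{main}; {\cite[Theorem 0.1]{Wan}}]\label{thm0}
Suppose that $\I\p\bar\p\log G_0\ge0$ and that $T$ satisfies the null
eigenvector assumption. Then a solution of \eqref{flow} has
$\I\p\bar\p\log G(t)\ge0$ as long as it exists.
\end{thm}

The proof in \cite{Wan} uses the collapsing metrics $\omega+\epsilon\theta_G$ on
$P(E^*)$. It computes their connection and curvature, extends a null vector by
parallel transport, cancels the terms of order $1/\epsilon$ by a formula for the
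vertical Laplacian of $\Psi$, and applies the tensor maximum principle after
letting $\epsilon\to0$. We need none of these steps. We translate the fiber
coordinates by a quadratic polynomial in the base coordinates (Lemma
\ref{coord}), differentiate \eqref{flow} twice (Proposition \ref{evol}), and
examine one scalar function at a first zero.

One could also read the assumption as a condition on the null vectors of
$\theta_{G(t)}$ only. We do not prove the theorem under that reading, because it
is then false.

\begin{prop}[=Proposition \ref{example}]
In every rank there is a solution of \eqref{flow} on $[0,\infty)$ such that
$\theta_{G_0}\ge0$ and $T[u]\ge0$ for all null vectors $u$ of all
$\theta_{G(t)}$, but $\theta_{G(t)}$ is not semipositive for any $t>0$.
\end{prop}

The two applications in \cite{Wan} are not affected by this example, and we give
complete proofs of both.

\begin{prop}[=Proposition \ref{curve}]
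Over a curve, the flow \eqref{flow} preserves the condition $\theta_G\ge0$, and
the Hermitian-Yang-Mills flow preserves Griffiths semipositivity.
\end{prop}

\begin{prop}[=Proposition \ref{KR}; \cite{Mok}]
On a compact K\"ahler manifold, the K\"ahler-Ricci flow preserves nonnegative
holomorphic bisectional curvature.
\end{prop}

\begin{rem}
Our tools are classical. Lemma \ref{coord} is a fibered version of Bochner's
normal coordinates \cite{Boch}. Differentiating an equation twice in such
coordinates is familiar from Yau's second order estimate \cite{Yau}. The
perturbation by a small multiple of the metric is Hamilton's
\cite[Section 9]{Ham}, and the second variation argument in Section \ref{secKR}
is Mok's \cite{Mok}. Among related works, Berman \cite{Ber} studied the evolution
of the horizontal curvature under fiberwise K\"ahler-Ricci flows, Wan \cite{Wan2}
computed the evolution of its trace under \eqref{flow} for fixed $\omega$, and Wu
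\cite{Wu} tested the sign of this trace on holomorphic graphs. The slice
$\{w=0\}$ in Lemma \ref{coord} is such a graph, chosen to second order.
\end{rem}

Section \ref{sec1} constructs the coordinates and extracts from the null
eigenvector assumption the one inequality that we use. Section \ref{sec2}
contains the proof of Theorem \ref{thm0}, followed by the example. Section
\ref{sec3} treats the applications.

\section{Preliminaries}\label{sec1}

\subsection{Finsler metrics and adapted coordinates}

A Finsler metric on $E^*$ is a function $G$, smooth and positive off the zero
section, with $G(\lambda v)=|\lambda|^2G(v)$. Evaluating $\log G$ on a local
holomorphic frame of $\mathcal O_{P(E^*)}(-1)$ gives a local function $f$ on
$P(E^*)$ with $\theta_G=\I\p\bar\p f$. We use holomorphic coordinates
$(z^\alpha,w^a)$, $1\le\alpha\le n$, $1\le a\le r-1$, with $p(z,w)=z$. Subscripts
on $f$ denote partial derivatives. Strong pseudoconvexity means that
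$(f_{a\bar b})>0$. Let $(f^{a\bar b})$ be the inverse matrix. By definition,
\[
\omega_{FS}(G)=\I f_{a\bar b}\,\delta w^a\wedge\delta\bar w^b,\qquad
\delta w^a=dw^a+f^{a\bar b}f_{\alpha\bar b}\,dz^\alpha .
\]
Expanding this, we see that $c:=-\Psi=\theta_G-\omega_{FS}(G)$ equals
$\I c_{\alpha\bar\beta}dz^\alpha\wedge d\bar z^\beta$, where
\begin{equation}\label{c}
c_{\alpha\bar\beta}=f_{\alpha\bar\beta}-f^{a\bar b}f_{\alpha\bar b}f_{a\bar\beta}.
\end{equation}
Thus the equation in \eqref{flow} reads
\begin{equation}\label{flow2}
\p_tf=g^{\alpha\bar\beta}c_{\alpha\bar\beta}+r-1,
\end{equation}
and the last term of \eqref{T} is
\[
\left|i_u\p^V\Psi\right|^2_\Omega=f^{a\bar b}g^{\tau\bar\beta}\,
\p_ac_{\alpha\bar\beta}\,\overline{\p_bc_{\gamma\bar\tau}}\,u^\alpha\bar u^\gamma .
\]
A vector is \emph{horizontal} if it is $\theta_G$-orthogonal to the fiber.

\begin{lemma}\label{coord}
Let $u$ be a horizontal vector at $x\in P(E^*)$ with $\omega[u]=1$. There are
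coordinates $(z,w)$ centered at $x$ such that, at $x$,
\[
u=\frac{\p}{\p z^1},\quad g_{\alpha\bar\beta}=\delta_{\alpha\beta},\quad
dg_{\alpha\bar\beta}=0,\quad f_{a\bar b}=\delta_{ab},\quad
f_{\alpha\bar b}=0,\quad f_{\alpha\gamma\bar b}=0 .
\]
\end{lemma}

\begin{proof}
Choose K\"ahler normal coordinates $z$ with $p_*u=\p/\p z^1$, and choose $w$ with
$f_{a\bar b}(x)=\delta_{ab}$. A holomorphic substitution $w=\tilde w+q(z)$ with
$q(0)=0$ keeps these conditions and replaces $f_{\bar b}(z,0)$ by
$f_{\bar b}(z,q(z))$. By the chain rule, taking
$q^b=-f_{\alpha\bar b}(x)z^\alpha$ achieves $f_{\alpha\bar b}(x)=0$. A second
substitution, with $q^b=-\frac12f_{\alpha\gamma\bar b}(x)z^\alpha z^\gamma$, keeps
this and achieves $f_{\alpha\gamma\bar b}(x)=0$. Now $\p/\p z^1$ is horizontal at
$x$ and has the same projection as $u$, so it equals $u$.
\end{proof}

\subsection{The null eigenvector assumption}

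Let $G(t)$ solve \eqref{flow} on a compact interval $[0,t_1]$, and write
$\theta_t,\omega_t,T_t$ for the associated forms. We call $(t,s,u)$ a
\emph{contact} if $0\le t\le t_1$, $0<s\le1$, and
\[
\theta_t+s\omega_t\ge0\ \text{ on }P(E^*),\qquad
i_u(\theta_t+s\omega_t)=0,\qquad \omega_t[u]=1 .
\]
Such a vector $u$ is horizontal, since vertical vectors lie in the kernel of
$\omega_t$.

\begin{lemma}\label{null}
If $T$ satisfies the null eigenvector assumption, there is a constant $C=C(t_1)$
such that
\begin{equation}\label{N}
T_t[u]\ge-Cs\qquad\text{for every contact }(t,s,u).
\end{equation}
\end{lemma}

\begin{proof}
In case (b), the Lipschitz condition and compactness give
\[
0\le\sigma(\theta_t+s\omega_t,t)[u]\le T_t[u]+Cs .
\]

In case (a), fix finitely many charts of $M$, with cutoff functions $\chi_j$
supported in them, such that near each point some $\chi_j$ equals $1$. Let $u$ be
based at $x$, choose $j$ with $\chi_j=1$ near $p(x)$, and put
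$\psi=\chi_j\,g_{\alpha\bar\beta}(p(x),t)z^\alpha\bar z^\beta$. The strongly
pseudoconvex metric $G'=e^{s\psi}G(t)$ has $\theta_{G'}=\theta_t+s\omega_t$ at
$x$, so $T_{G'}[u]\ge0$. All these functions $\psi$ lie in one closed ball $B$
about $0$ in a finite-dimensional subspace of $C^\infty(M,\mathbb R)$. The map
$(t,\psi)\mapsto T_{e^\psi G(t)}$ is smooth, hence Lipschitz on
$[0,t_1]\times B$. Therefore $0\le T_{G'}[u]\le T_t[u]+Cs$.
\end{proof}

\section{The flow over projective bundle}\label{sec2}

\subsection{Evolution of the curvature}

\begin{prop}\label{evol}
Let $G(t)$ solve \eqref{flow}. Choose coordinates as in Lemma \ref{coord} at a
time $t_0$, and keep them fixed as $t$ varies. Then, at $(x,t_0)$,
\[
\Big(\p_t-\sum_{\alpha=1}^n\p_\alpha\p_{\bar\alpha}\Big)f_{1\bar1}=T[u].
\]
\end{prop}

\begin{proof}
Apply $\p^2/\p z^1\p\bar z^1$ to \eqref{flow2}. At $(x,t_0)$ we have
$dg^{\alpha\bar\beta}=0$ and
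$\p_1\p_{\bar1}g^{\alpha\bar\beta}=R^g_{\beta\bar\alpha1\bar1}$. The factors
$f_{\alpha\bar b}$ and $f_{a\bar\beta}$ in \eqref{c} both vanish there, so each
must receive one derivative. Hence
\[
\p_tf_{1\bar1}
=\sum_{\alpha}f_{\alpha\bar\alpha1\bar1}
+\sum_{\alpha,\beta}R^g_{\beta\bar\alpha1\bar1}c_{\alpha\bar\beta}
-\sum_{\alpha,a}|f_{1\bar\alpha a}|^2-\sum_{\alpha,a}|f_{1\alpha\bar a}|^2 .
\]
The first sum is $\sum_\alpha\p_\alpha\p_{\bar\alpha}f_{1\bar1}$, and the last is
zero by Lemma \ref{coord}. By \eqref{c}, $\p_ac_{1\bar\alpha}=f_{1\bar\alpha a}$
at $(x,t_0)$, so the two middle terms are those of \eqref{T}.
\end{proof}

\subsection{Preservation of semipositivity}

\begin{thm}\label{main}
Let $G(t)$ solve \eqref{flow} on $[0,t_1]$, with $\theta_0\ge0$. If $T$ satisfies
the null eigenvector assumption, then $\theta_t\ge0$ on $[0,t_1]$. More
generally, this holds for any smooth family of K\"ahler metrics $\omega_t$ for
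which \eqref{N} is satisfied.
\end{thm}

\begin{proof}
By Lemma \ref{null} we may assume \eqref{N}. Choose $A>0$ such that
\[
(A-C)\omega_t+\p_t\omega_t+\Ric(\omega_t)>0\qquad\text{on }M\times[0,t_1].
\]
For $0<\varepsilon\le e^{-At_1}$ put $s(t)=\varepsilon e^{At}$ and
$\eta_t=\theta_t+s(t)\omega_t$. Then $\eta_0>0$, because $\theta_0$ is
semipositive and is positive along the fibers.

Suppose that $\eta_t$ first fails to be positive definite at a time
$t_0\in(0,t_1]$. Then there is a contact $(t_0,s(t_0),u)$, at a point $x$. In the
coordinates of Proposition \ref{evol}, the function
\[
F=\eta_t[\p/\p z^1]=f_{1\bar1}+s\,g_{1\bar1}
\]
is nonnegative for $t\le t_0$ and vanishes at $(x,t_0)$. So $\p_tF\le0$ and
$\p_\alpha\p_{\bar\alpha}F\ge0$ there. At the same point,
$-\sum_\alpha\p_\alpha\p_{\bar\alpha}g_{1\bar1}=\Ric_{1\bar1}$. Proposition
\ref{evol} and \eqref{N} now give
\begin{align*}
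0\ge\Big(\p_t-\sum_\alpha\p_\alpha\p_{\bar\alpha}\Big)F
&=T[u]+s\,(A+\p_tg_{1\bar1}+\Ric_{1\bar1})\\
&\ge s\,(A-C+\p_tg_{1\bar1}+\Ric_{1\bar1})>0,
\end{align*}
a contradiction. Thus $\eta_t>0$ on $[0,t_1]$, and we let $\varepsilon\to0$.
\end{proof}

Since $t_1$ is arbitrary, the proof of Theorem \ref{thm0} is complete.

\subsection{An example}

We show that \eqref{N} cannot be replaced by the corresponding inequality at
$s=0$.

\begin{prop}\label{example}
For every $r\ge1$ there are a bundle $E$ of rank $r$ over an abelian surface, a
K\"ahler metric $\omega(G)$ depending smoothly on $G$, and a solution of
\eqref{flow} on $[0,\infty)$ with the following properties: $\theta_0\ge0$;
$T_t[u]\ge0$ whenever $i_u\theta_t=0$; and $\theta_t$ is not semipositive for any
$t>0$.
\end{prop}

\begin{proof}
Let $\Sigma=\mathbb C/(\pi\mathbb Z+\I\,\mathbb Z)$. Since
$\int_\Sigma\I dz\wedge d\bar z=2\pi$, there is a Hermitian line bundle on
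$\Sigma$ with curvature $\I dz\wedge d\bar z$. Let $L$ be its pullback to
$M=\Sigma\times\Sigma$ under $(z^1,z^2)\mapsto z^1+z^2$. Take $E=L^{\oplus r}$,
and let $G_0$ be the induced metric on $E^*$. Then
$P(E^*)=M\times\mathbb P^{r-1}$ and $\theta_0\ge0$.

Put $\xi=z^2+\bar z^2\in\mathbb R/2\pi\mathbb Z$. Primes and dots denote
derivatives in $\xi$ and $t$. For a small $\delta>0$ set
\[
\varphi=\tfrac14\cos2\xi-2\cos\xi,\qquad k=\frac{\delta t^2}{1+t^2},\qquad
\rho=\frac{1+k\varphi''}{1+\dot k\varphi}>0,
\]
and define, for all $t\in\mathbb R$,
\[
G(t)=e^{(r+1)t+k\varphi}G_0,\qquad
\omega_t=\I\,(dz^1\wedge d\bar z^1+\rho\,dz^2\wedge d\bar z^2).
\]
Each $\omega_t$ is a product metric, hence K\"ahler. For any Finsler metric $G$,
let $\tau(G)$ be the mean of $(r+1)^{-1}\log(G/G_0)$ with respect to the product
of the flat and Fubini-Study volumes, and put $\omega(G)=\omega_{\tau(G)}$. This
depends smoothly on $G$, and $\omega(G(t))=\omega_t$ because $\varphi$ has mean
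zero. For $G(t)$ we have
\[
(c_{\alpha\bar\beta})=\begin{pmatrix}1&1\\1&1+k\varphi''\end{pmatrix},\qquad
g^{\alpha\bar\beta}c_{\alpha\bar\beta}+r-1=r+1+\dot k\varphi ,
\]
so \eqref{flow2} holds. Since $\det(c_{\alpha\bar\beta})=k\varphi''$ and
$\varphi''(\pi)=-3$, the form $\theta_t$ is not semipositive for $t>0$.

Here $\p^V\Psi=0$, and the only curvature component that can be nonzero is
$R^g_{2\bar22\bar2}=-\rho(\log\rho)''$. Hence
\[
T_t[u]=-\rho^{-1}(1+k\varphi'')(\log\rho)''\,|dz^2(u)|^2 .
\]
At $t=0$ we have $\rho=1$, so $T_0=0$. For $t>0$, nonzero null vectors occur only
where $\varphi''=2\cos\xi-\cos2\xi=0$. At such points $\cos\xi=(1-\sqrt3)/2$ and
$\varphi''''=6\cos\xi=3-3\sqrt3$. Since $k^2+\dot k^2\le5\delta k$, we get there
\[
(\log\rho)''=k\varphi''''-\dot k\varphi''+O(k^2+\dot k^2)
=k\big(3-3\sqrt3+O(\delta)\big),
\]
uniformly in $t$. This is negative for small $\delta$, so $T_t[u]\ge0$.
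\end{proof}

\begin{rem}
The example uses the dependence of $\omega$ on $G$, which \cite{Wan} allows. We
do not claim such an example for fixed $\omega$. On the other hand, a
\emph{strict} inequality along the solution always suffices: if $T_t[u]>0$ for
all nonzero null vectors of $\theta_t$, $0\le t\le t_1$, then \eqref{N} holds.
Otherwise there would be contacts with $T[u_j]<-js_j$. Then $s_j\to0$, and a
subsequence of the $u_j$ would converge to a unit null vector $u$ of some
$\theta_t$ with $T_t[u]\le0$.
\end{rem}

\section{Applications}\label{sec3}

We verify \eqref{N} directly in two cases. Both involve the Finsler metric
$G=h^{i\bar j}v_i\bar v_j$ induced by a Hermitian metric $h$ on $E$. Write
$v=h(\cdot,\bar V)$ with $V\in E$. In a holomorphic frame with
$h_{i\bar j}=\delta_{ij}$ and $dh_{i\bar j}=0$ at a point of $M$, one has
$f_{\alpha\bar b}=0$ along the fiber over that point, and \eqref{c} gives
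\begin{equation}\label{herm}
c_{\alpha\bar\beta}([v])=R^h(V,\bar V,\p_\alpha,\p_{\bar\beta})/|V|^2 .
\end{equation}
So $\theta_G\ge0$ exactly when $h$ is Griffiths semipositive. Moreover
$\p_tf=-(\p_th)(V,\bar V)/|V|^2$, so $G(t)$ solves \eqref{flow2} whenever
\begin{equation}\label{HYM}
\p_th_{i\bar j}=-g^{\alpha\bar\beta}R^h_{i\bar j\alpha\bar\beta}-(r-1)h_{i\bar j}.
\end{equation}
For fixed $\omega$ this is the Hermitian-Yang-Mills flow. For $E=TM$ and $h=g$ it
is the K\"ahler-Ricci flow $\p_t\omega=-\Ric(\omega)-(n-1)\omega$. Other
normalizations of these flows differ by rescaling.

\subsection{Curves}

\begin{prop}\label{curve}
If $\dim M=1$, then \eqref{flow} preserves the condition $\theta_G\ge0$. In
particular, \eqref{HYM} preserves Griffiths semipositivity.
\end{prop}

\begin{proof}
At a contact, the nonnegative function $c_{1\bar1}+sg_{1\bar1}$ vanishes, and
hence so does its differential. As $g_{1\bar1}$ is constant along the fibers,
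$\p^V\Psi=0$ at that point. Thus $T[u]=-sR^g(u,\bar u,u,\bar u)\ge-Cs$, and
Theorem \ref{main} applies.
\end{proof}

\subsection{K\"ahler-Ricci flow}\label{secKR}

\begin{prop}[\cite{Mok}]\label{KR}
Let $\omega_t$ solve the K\"ahler-Ricci flow on a compact manifold. If $\omega_0$
has nonnegative holomorphic bisectional curvature, then so does every $\omega_t$.
\end{prop}

\begin{proof}
Take $E=TM$ and $h=g$. Let $(t,s,u)$ be a contact at the point $[v]$, with
$|V|=1$, and identify $u$ with $p_*u$. Put
\[
S(X,\bar Y,Z,\bar W)=R^g(X,\bar Y,Z,\bar W)+s\,g(X,\bar Y)g(Z,\bar W).
\]
By \eqref{herm}, $S(X,\bar X,Y,\bar Y)\ge0$ for all $X,Y$, with equality at
$(V,u)$. Evaluating on $(V+\zeta X,\,u+\bar\zeta Y)$ and applying
$\p_\zeta\p_{\bar\zeta}$ at $\zeta=0$, we obtain
\begin{equation}\label{second}
S(X,\bar X,u,\bar u)+2\operatorname{Re}S(V,\bar X,u,\bar Y)
+S(V,\bar V,Y,\bar Y)\ge0 .
\end{equation}
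Choose a unitary basis $\{e_\alpha\}$ with
$S(V,\bar V,e_\alpha,\bar e_\beta)=\lambda_\alpha\delta_{\alpha\beta}$, and set
\[
\mu_\alpha=\lambda_\alpha+s>0,\qquad
a_\alpha=S(e_\alpha,\bar e_\alpha,u,\bar u),\qquad
b_{\alpha\beta}=S(V,\bar e_\alpha,u,\bar e_\beta).
\]
Taking $X=e_\alpha$ and $Y=-\sum_\beta\mu_\beta^{-1}b_{\alpha\beta}e_\beta$ in
\eqref{second} gives $a_\alpha\ge\sum_\beta\mu_\beta^{-1}|b_{\alpha\beta}|^2$.
The K\"ahler symmetry of $R^g$ gives $b_{\beta\alpha}=b_{\alpha\beta}+O(s)$.
Here and below, $O(s)$ is uniform on $M\times[0,t_1]$. By the
arithmetic-geometric mean inequality,
\begin{equation}\label{mok}
\sum_\alpha\mu_\alpha a_\alpha
\ge\sum_{\alpha,\beta}\frac{\mu_\alpha}{\mu_\beta}|b_{\alpha\beta}|^2
\ge\sum_{\alpha,\beta}|b_{\alpha\beta}||b_{\beta\alpha}|
=\sum_{\alpha,\beta}|b_{\alpha\beta}|^2+O(s).
\end{equation}

The first term of $T[u]$ is
$\sum_\alpha(\lambda_\alpha-s)(a_\alpha-s)=\sum_\alpha\mu_\alpha a_\alpha+O(s)$.
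For the second, complete $V$ to a unitary basis $V,V_1,\dots,V_{n-1}$. The
covectors dual to $V+\sum_a\bar w^aV_a$ give holomorphic coordinates $w$ on the
fiber, in which $f=\log(1+|w|^2)$. Differentiating \eqref{herm} at $w=0$ and
using $g(V,\bar V_a)=0$, we find
\[
\left|i_u\p^V\Psi\right|^2_\Omega
=\sum_{a,\beta}|S(V,\bar V_a,u,\bar e_\beta)|^2
\le\sum_{\alpha,\beta}|b_{\alpha\beta}|^2 .
\]
Together with \eqref{mok} this proves \eqref{N}, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bando} S. Bando, \emph{On the classification of three-dimensional
compact Kaehler manifolds of nonnegative bisectional curvature}, J. Differential
Geom. \textbf{19} (1984), 283--297.

\bibitem{Ber} R. J. Berman, \emph{Relative K\"ahler-Ricci flows and their
quantization}, Anal. PDE \textbf{6} (2013), 131--180.

\bibitem{Boch} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer.
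Math. Soc. \textbf{53} (1947), 179--195.

\bibitem{CK} B. Chow, D. Knopf, The Ricci flow: an introduction, Math. Surveys
Monogr. \textbf{110}, Amer. Math. Soc., 2004.

\bibitem{Gri} P. Griffiths, \emph{Hermitian differential geometry, Chern classes,
and positive vector bundles}, in Global Analysis (Papers in Honor of
K. Kodaira), Princeton Univ. Press, 1969.

\bibitem{Ham} R. S. Hamilton, \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Ko} S. Kobayashi, \emph{Negative vector bundles and complex Finsler
structures}, Nagoya Math. J. \textbf{57} (1975), 153--166.

\bibitem{Mok} N. Mok, \emph{The uniformization theorem for compact K\"ahler
manifolds of nonnegative holomorphic bisectional curvature}, J. Differential
Geom. \textbf{27} (1988), 179--214.

\bibitem{Mori} S. Mori, \emph{Projective manifolds with ample tangent bundles},
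Ann. of Math. (2) \textbf{110} (1979), 593--606.

\bibitem{SY} Y.-T. Siu, S.-T. Yau, \emph{Compact K\"ahler manifolds of positive
bisectional curvature}, Invent. Math. \textbf{59} (1980), 189--204.

\bibitem{Wan} X. Wan, \emph{Positivity preserving along a flow over projective
bundle}, arXiv:1801.09886.

\bibitem{Wan2} X. Wan, \emph{Remarks on the geodesic-Einstein metrics of a
relative ample line bundle} (with an appendix by X. Wang), arXiv:1808.06435.

\bibitem{Wu} K.-R. Wu, \emph{A Wess--Zumino--Witten type equation in the space of
K\"ahler potentials in terms of Hermitian--Yang--Mills metrics},
arXiv:2001.08623.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math.
\textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
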